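\documentclass[a4paper,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\renewcommand{\Re}{\mbox{Re}}
\newcommand{\Ra}{\mbox{Ra}}
\newcommand{\Rac}{\mbox{Ra}_{c}}
\renewcommand{\Pr}{\mbox{Pr}}
\newcommand{\Nu}{\mbox{Nu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact scaling of wind reversals in the plume model of turbulent Rayleigh-B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plume model of Fontenele Araujo, Grossmann, and Lohse, a Lorenz-type
system with turbulent drag, is analysed rigorously. Its scaling exponents,
so far obtained from numerical fits, follow from the single scale
$\Re_*\propto(\Ra\,\Nu\,\Pr^{-2})^{1/3}$. For $\Re_*\geq1$ and all
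sufficiently large $\Ra\,\Pr/\Nu^{2}$ we prove that:
(i) almost every solution reverses infinitely often, and chaotic solutions exist;
(ii) the Reynolds number $\Re_{rms}$ and the reversal frequency
$\omega L^2/\nu$ are at most of order $\Re_*$ for every solution, and the
chaotic solutions attain this order; and
(iii) with weak thermal noise of amplitude $\eps$, both quantities are of
order $\Re_*$ for every initial condition, up to powers of $\ln(1/\eps)$.
For $\Nu\sim\Ra^{1/3}$ the law is $\Ra^{4/9}\,\Pr^{-2/3}$.
\end{abstract}


\maketitle

A basic question about the large-scale circulation, or wind, in turbulent
Rayleigh-B\'enard convection is how often it changes direction
\cite{Niemela,Sreenivasan}. Experiments show that it can do so by turning
azimuthally, or by stopping and starting again \cite{BNA}. For the second
process, Fontenele Araujo, Grossmann, and Lohse \cite{FGL} proposed a
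three-variable model of a circulating plume. Integrating it numerically,
they found chaotic and periodic reversals, a Reynolds number growing with
an Ra-exponent between $0.41$ and $0.47$, and a reversal frequency close to
$\Ra^{0.44}\,\Pr^{-0.64}$. They left the combined effect of chaos and noise open.

The later theory concerns mainly \textit{linear} drag. In that case the
dynamics at large Ra is close to that of a frictionless pendulum
\cite{Robbins,Sparrow}. Ovsyannikov \textit{et al.} \cite{ORWL} used this to
prove the existence of a stable periodic orbit, and Moore and Huang
\cite{MH} obtained a reversal frequency $\sim\Ra^{1/2}$ for convection in an
annulus. With noise, the Lorenz equations have been studied rigorously with
regard to their stationary states \cite{CZH,FGH} and numerically with regard
to their reversal statistics \cite{BW}. Other stochastic models treat
reversals as transitions between stable winds \cite{Sreenivasan,BA,WLT}.
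To our knowledge, no scaling law for the reversal frequency has been proved
for turbulent drag, with or without noise.

The aim of this work is to prove such a law, and to do so for all initial
conditions. Qualitatively, the picture is as follows. Turbulent drag removes
a finite fraction of the energy of the pendulum in each large swing, however
large Ra is. Averaging around a frictionless motion is therefore not
available. The drag balances the heating at the Reynolds number $\Re_*$ known
from the bulk-dominated regime of Grossmann and Lohse \cite{GL}. For the wind
to reverse at the corresponding rate, it must linger neither near uniform
circulation nor near rest. We show that a monotone function drives it away
from the first, and that noise limits both delays to a logarithm of the
noise amplitude.

\medskip
\textit{The model}: For a plume moving with velocity $U$ in a cell of height
$L$, the equations of ref.\ \cite{FGL} are
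\begin{equation}
\label{model}
\frac{dX}{d\tau}=\sigma Y-X\Bigl(\sigma+\sqrt{\sigma^2+\gamma^2X^2}\Bigr),\qquad
\frac{dY}{d\tau}=rX-Y-XZ,\qquad
\frac{dZ}{d\tau}=-Z+XY .
\end{equation}
Here $X=UL/(\kappa\,\Nu)$, the variables $Y$ and $Z$ describe the first
harmonic of the plume temperature, and $\tau$ is time in units of
$L^2/(2\kappa\,\Nu)$. As usual, $\kappa$ is the thermal diffusivity and $\nu$
the viscosity. The parameters are $\sigma=9\,\Pr/(4\,\Nu)$ and
$r=\Ra/(18\,\Rac\Nu)$, with $\Rac=1708$ \cite{note}. The Kolmogorov constant
$b=8.4$ gives $\gamma=[27/(2b^3)]^{1/2}\approx0.151$; our proofs hold for any
fixed $\gamma>0$. The Nusselt number Nu is an input, and we assume no
particular law for it.

\medskip
\textit{Equations of motion}: Define
\begin{equation}
\label{scales}
\delta=(\sigma r)^{-1/3}=\left(\frac{8\,\Rac\Nu^2}{\Ra\,\Pr}\right)^{1/3},\qquad
\Re_*=\frac{\Nu}{\delta\,\Pr}=\left(\frac{\Ra\,\Nu}{8\,\Rac\Pr^2}\right)^{1/3},\qquad
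s=\sigma\delta=\frac{9}{4\,\Re_*}.
\end{equation}
In the variables $x=\delta X$, $y=\delta^2\sigma Y$, $w=\delta^2\sigma(r-Z)$,
and $t=\tau/\delta$, system (\ref{model}) is the case $\eps=0$ of
\begin{equation}
\label{sde}
dx=[y-D(x)]\,dt,\qquad
dy=(xw-\delta y)\,dt+\eps\,dW_1,\qquad
dw=(1-\delta w-xy)\,dt+\eps\,dW_2 .
\end{equation}
The drag is $D=xh$, with $h=s+\sqrt{s^2+\gamma^2x^2}$, so that
$\gamma|x|\leq h\leq2s+\gamma|x|$ and $h\leq D'\leq2h$. The independent
Brownian motions $W_1,W_2$ represent temperature fluctuations around the plume.

We write $y=R\sin\varphi$ and $w=R\cos\varphi$. Let $\cL$ be the generator of
(\ref{sde}), and let $\Gamma(F)=\eps^2[(\partial_yF)^2+(\partial_wF)^2]$. Then
\begin{equation}
\label{balance}
\cL\Bigl(w+\frac{x^2}{2}\Bigr)=1-\delta w-xD,\qquad
\cL\frac{R^2}{2}=w-\delta R^2+\eps^2,\qquad
\cL R=\cos\varphi-\delta R+\frac{\eps^2}{2R}.
\end{equation}

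Fix a sufficiently small threshold $\vartheta>0$, depending only on $\gamma$.
A \textit{reversal} is a passage from $x\geq\vartheta$ to $x\leq-\vartheta$, or
back. If $f$ is the mean number of reversals per unit of $t$, and
$\av{\cdot}$ denotes the time average, then
\[
\Re_{rms}=\Re_*\av{(x-\av{x})^2}^{1/2},\qquad
\tilde\omega\equiv\omega L^2/\nu=2\,\Re_*f .
\]

These averages are well defined. For $\delta\leq1$, the function $H=x^2+R^2$
obeys $\cL H\leq C_\delta-\delta H$ and $\Gamma(H)\leq4\eps^2H$. For $\eps=0$
all forward solutions are therefore bounded. In that case we read upper bounds
as bounds on $\limsup$ and lower bounds as bounds on $\liminf$.

For $\eps>0$, the fields $\partial_y$, $\partial_w$, and the bracket of
$\partial_y$ with the drift span $\mathbb{R}^3$. The system is also
controllable, since $x$ can be steered through $y=\dot x+D(x)$. A smooth
diffusion with these two properties and such a function $H$ has a unique
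stationary distribution $\mu$. Its time averages converge to $\mu$-averages
almost surely, from every initial state \cite{ergodic}. All moments of $\mu$
are finite, and $\av{x}=0$ by symmetry. The number $\mathcal N(T)$ of reversals
in $[0,T]$ is superadditive, and additive up to an error of one. Hence $f$
exists almost surely, and $f\geq\mathbb{E}_\mu\mathcal N(T)/T$ for every $T$.

In both cases (\ref{balance}) gives, as in the transport bounds of
refs.\ \cite{SD,AW},
\begin{equation}
\label{means}
\av{w}=\delta\av{R^2}-\eps^2\geq-\eps^2,\qquad
\gamma\av{|x|^3}\leq\av{xD}=1-\delta\av{w}\leq1+\delta\eps^2 .
\end{equation}

\medskip
\textit{Scaling laws}: The positive constants $c$, $C$, $\delta_0$, $\eps_0$
below depend only on $\gamma$ and $\vartheta$. In particular, the results are
uniform in Pr. The values of $c$ and $C$ may change from line to line.

\smallskip
\noindent\textbf{Theorem 1.} \textit{Let $\eps=0$, $\Re_*\geq1$, and
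$\delta\leq\delta_0$.}

(a) \textit{Every solution reverses infinitely often or converges to a steady
state. The latter occurs only for a set of initial states of Lebesgue measure zero.}

(b) \textit{Every solution obeys $\Re_{rms}\leq\gamma^{-1/3}\Re_*$ and
$\tilde\omega\leq C\,\Re_*$.}

(c) \textit{There are compact surfaces $S^+\subset\{x>0\}$ and
$S^-\subset\{x<0\}$, with a return map, such that every infinite sequence of
signs is the itinerary of some solution. These solutions obey
$\Re_{rms}\geq c\,\Re_*$ and $\tilde\omega\geq c\,\Re_*$.}

\smallskip
\noindent\textbf{Theorem 2.} \textit{Let $\Re_*\geq1$, $\delta\leq\delta_0$,
and $e^{-1/\delta}\leq\eps\leq\eps_0$, and put $\Lambda=\ln(1/\eps)$. From
every initial state, almost surely,}
\begin{equation}
\label{main}
c\,\Lambda^{-1/6}\leq\frac{\Re_{rms}}{\Re_*}\leq C,\qquad
c\,\Lambda^{-1}\leq\frac{\tilde\omega}{\Re_*}\leq C\Lambda^{2/3},\qquad
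\bigl|\gamma\av{|x|^3}-1\bigr|\leq C\bigl(\delta\Lambda^{2/3}+\Re_*^{-1}\bigr).
\end{equation}

Since $s$ lies in the compact interval $[0,9/4]$, it suffices to prove both
theorems for $s$ near an arbitrary $\bar s$ in that interval. We call
(\ref{sde}) with $(s,\delta,\eps)=(\bar s,0,0)$ the \textit{limit system}. For
linear drag it would be the diffusionless Lorenz system \cite{SM}. By
Gronwall's inequality, solutions of (\ref{sde}) converge in probability to
those of the limit system, uniformly on bounded time intervals and compact
sets of initial states.

\medskip
\textit{Phase diagram}: We first locate the linear instability of uniform
circulation. In the variables of (\ref{model}), let
$\hat h=\sigma+\sqrt{\sigma^2+\gamma^2X^2}$ and $k=d(X\hat h)/dX$. The two
steady winds satisfy $\sigma r=\hat h(1+X^2)$ and have the characteristic
polynomial
$(\lambda+k)[(\lambda+1)^2+X^2]-\hat h(\lambda+1-X^2)$.
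By the Routh-Hurwitz criterion, they are linearly unstable exactly when
\begin{equation}
\label{hopf}
(\hat h-2)X^2>(1+k)(2+2k-\hat h).
\end{equation}
This holds for small $\delta$, where $X$ is of order $\delta^{-1}$ and
$\hat h$, $k$ are of the same order. The only other steady state is the
conductive state $(x,y,w)=(0,0,1/\delta)$, which has a positive eigenvalue for
small $\delta$. Linear instability alone does not exclude a wind that
oscillates without reversing. For that we need global arguments.

\medskip
\textit{Exit times}: Weak noise expels a trajectory from an unstable
equilibrium in a logarithmic time \cite{Kifer}. We need a version that also
applies along the unbounded $w$-axis.

\smallskip
\noindent\textbf{Lemma 1.} \textit{Suppose that
$\cL P\geq\lambda(|P|+B)+\Gamma(P)/B$ on some domain, with a constant $B>0$ and
a function $\lambda>0$. Then $G=\mathrm{arsinh}(P/B)$ satisfies
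$\cL G\geq\lambda$ there.}

\smallskip
\noindent\textit{Proof.} As a function of $P$, we have $G'=(P^2+B^2)^{-1/2}$
and $|G''|\leq G'/(2B)$. Thus
$\cL G\geq G'[\cL P-\Gamma(P)/(4B)]\geq\lambda$. \hfill$\square$

\medskip
\textit{Falling plumes}: For a large constant $M$, define
\begin{gather*}
\cK=\{R\leq M,\ \gamma x^2\leq M\},\qquad
\cB=\{R>M,\ w<-R/2,\ \gamma x^2<R\},\\
\cF=\{R\geq M,\ \gamma x^2\leq4R\}\setminus\{w<-R/2,\ \gamma x^2<R\}.
\end{gather*}
These sets cover the slab $\gamma x^2\leq M$. In $\cB$ the pendulum hangs near
the bottom, whereas from $\cF$ it can fall. Whenever $\eps>0$, we assume
$1\leq\Lambda\leq1/\delta$.

\smallskip
\noindent\textbf{Lemma 2.} \textit{Let $M$ be large, and start in $\cF$ with
$R=R_0$. If $\eps>0$, then with probability at least $c$, and within a time
$C(\Lambda+\ln R_0)/\sqrt{R_0}$, the velocity $x$ takes both values
$\pm c\sqrt{R_0}$ and $\int xD\,dt\geq cR_0$. If $\eps=0$ and $\delta M<1$, the
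solution reverses or converges to the conductive state.}

\smallskip
\noindent\textit{Proof.} Measure $x$ in units of $\sqrt{R_0}$, $y$ and $w$ in
units of $R_0$, and time in units of $R_0^{-1/2}$. This divides $s$ and $\delta$
by $R_0^{1/2}$, the constant forcing by $R_0^{3/2}$, and $\eps$ by $R_0^{5/4}$.
As $R_0\to\infty$, the solution converges, in the sense described above, to
that of the damped pendulum
\begin{equation}
\label{pendulum}
\dot\xi=\sin\varphi-\gamma\xi|\xi|,\qquad\dot\varphi=\xi,\qquad\xi=x/\sqrt R,
\end{equation}
with $R$ constant. The energy $\xi^2/2+\cos\varphi$ decreases at the rate
$\gamma|\xi|^3$, so every orbit comes to rest, either upright or hanging. We say
that a nonconstant orbit \textit{falls} if it comes to rest hanging. Then $\xi$
changes sign infinitely often, because the linearization at the bottom is a
rotation. In particular, $\xi$ takes both signs and dissipates a positive amount
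of energy in a finite time. These are open conditions.

For $w>0$ put
\[
\alpha=x/\sqrt w,\qquad\beta=y/w,\qquad n=\alpha^2+\beta^2,\qquad
q=\alpha\beta+\beta^2/4 ,
\]
so that $|q|\leq n$. Fix a small $a>0$. Every pendulum orbit starting from $\cF$
falls or enters $n<a^2/8$. The initial pendulum states form a compact set, so we
can pass to a finite cover. Thus, with probability at least $1/2$ and within a
time $C/\sqrt{R_0}$, either the assertion holds or the solution enters
$n<a^2/8$ with $3R_0/4\leq R\leq2R_0$.

In the second case, let $t_e$ be the time needed to leave
$\cT=\{w>0,\ n<a^2,\ R>R_0/2\}$. With $\eta=a+M^{-1/2}$, It\^o's formula gives
in $\cT$
\[
\cL\alpha=\sqrt w\,[\beta+O(\eta)\alpha],\qquad
\cL\beta=\sqrt w\,[\alpha+O(\eta)\beta],\qquad
\cL w=O(\eta)\,w^{3/2},\qquad
\Gamma(\beta)=\frac{\eps^2(1+\beta^2)}{w^2}.
\]
The cross-variation of $\alpha$ and $\beta$ has the rate
$\eps^2\alpha\beta/(2w^2)$. Since $n+\alpha\beta/2\geq3n/4$, it follows for small
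$\eta$ that
\begin{equation}
\label{q}
\cL q\geq\tfrac12\sqrt w\,n+\eps^2/(4w^2).
\end{equation}
For $P=w^{5/2}q=wxy+\sqrt w\,y^2/4$ we obtain
\[
\cL P\geq\tfrac13w^3n+\tfrac14\eps^2\sqrt w,\qquad
\Gamma(P)\leq C\eps^2w^3n,\qquad|P|\leq w^{5/2}n .
\]
Lemma 1 therefore applies, with $B$ a large multiple of $\eps^2$ and
$\lambda=c\sqrt w$.

Now $\cL\ln R=w/R^2-\delta$. Hence $G-3\ln R$ has drift at least $c\sqrt{R_0}$ in
$\cT$. It is bounded above by $C\Lambda$, and initially it exceeds
$-C(\Lambda+\ln R_0)$. Dynkin's formula yields
\[
\mathbb{E}\,t_e\leq C(\Lambda+\ln R_0)/\sqrt{R_0}.
\]
In $\cT$, the drift of $\ln R$ is at least $-\delta$, and its quadratic variation
grows at a rate of at most $4\eps^2/R_0^2$. By the inequalities of Markov and
Chebyshev, the probability of leaving through $R=R_0/2$ is at most
$C(\delta+\eps^2)\mathbb{E}\,t_e\leq C(1+\ln R_0)/\sqrt{R_0}$, which is small.

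By (\ref{q}), $q$ is a submartingale. It starts above $-a^2/8$ and stays below
$a^2$, so $q(t_e)\geq-a^2/4$ with probability at least $1/10$. Altogether, with
probability at least $1/20$ and within the stated time, the solution reaches
\begin{equation}
\label{exit}
n=a^2,\qquad q\geq-a^2/4,\qquad R\geq R_0/2 .
\end{equation}

Every pendulum orbit from (\ref{exit}) falls. Indeed, suppose that it ends
upright. Its energy then stays between $1$ and $1+a^2/2$, so $\xi$ does not
vanish. A passage through the bottom would cost an energy independent of $a$,
which is impossible for small $a$. The orbit thus climbs directly to the top and
loses only $O(a^3)$. This forces $\alpha=-\beta+O(a^2)$ and
$q=-3a^2/8+O(a^3)$, contrary to (\ref{exit}). A second finite cover completes the
proof for $\eps>0$.

For $\eps=0$, replace $R_0/2$ by $M/2$ in the definition of $\cT$. This boundary
cannot be reached, since $\dot R>0$ on it. If the solution leaves $\cT$, it does
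so with $q\geq-a^2/8$, falls, and reverses. Otherwise (\ref{q}) gives
$\int n\,dt<\infty$. Then $n\to0$ by uniform continuity, and $w\to1/\delta$.
\hfill$\square$

\medskip
\textit{Uniform circulation}: From now on $M$ is fixed. The limit system has the
steady winds $z_\pm=(\pm x_*,\pm1/x_*,0)$, where $x_*D(x_*)=1$. We take $M$ so
large that they lie in the interior of $\cK$.

In the half-space $x>0$, let $p=\dot x/x=(y-D)/x$. In the limit system,
$\dot p=w-D'p-p^2$ and $d(R^2/2)/dt=w$. Consequently
\begin{equation}
\label{V}
V=\frac{R^2}{2}-p-\int_1^x\frac{D'(x')}{x'}\,dx'
\qquad\mbox{satisfies}\qquad\dot V=p^2 .
\end{equation}

It follows that \textit{a bounded solution of the limit system which stays in
$x\geq0$ converges to $z_+$}. To see this, suppose that its limit set contains a
point with $x=0$. There $\dot x=0$, hence $y=0$. But on the $w$-axis $\dot w=1$,
which contradicts boundedness. The limit set is thus a compact subset of $x>0$,
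and $p=0$ on it by (\ref{V}). Along each of its orbits $x$ and $y$ are constant,
so $w=0$ and $xy=1$.

A solution of the limit system starting in $\cK$ keeps $\gamma x^2\leq2M$ as long
as $R\leq2M$, because $|x|$ decreases whenever $\gamma x^2>R$. If it reaches
$R=2M$, then $\cos\varphi=\dot R\geq0$ at that moment, and it is in the interior
of $\cF$. Thus every such solution has one of three fates:
\begin{equation}
\label{fates}
x\mbox{ takes both signs,}\qquad
\mbox{it enters the interior of }\cF,\qquad
\mbox{or it converges to }z_\pm .
\end{equation}

\smallskip
\noindent\textbf{Lemma 3.} \textit{There are fixed neighbourhoods of $z_\pm$ from
which, for $\eps>0$, the solution reverses or enters $\cF$ within a time
$C\Lambda$, with probability at least $c$. For $\eps=0$ it reverses, enters
$\cF$, or converges to a steady wind.}

\smallskip
\noindent\textit{Proof.} By symmetry it suffices to treat $z_+$. The Jacobian $J$
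of the limit system there is invertible, since
$\det J=-x_*[D(x_*)+x_*D'(x_*)]$. By (\ref{V}), $\nabla V(z_+)=0$. Moreover, the
quadratic part $V_2$ of $V$ grows along the linearized flow at the rate
$(\dot\zeta_x/x_*)^2$, where $\zeta$ is the deviation from $z_+$. If this rate
vanishes on an interval, the linearized equations give
$\dot\zeta_y=0$, $\zeta_w=0$, and $J\zeta=0$, so $\zeta=0$. For a small $t_0>0$
define
\[
Q(\zeta)=\frac1{t_0}\int_0^{t_0}V_2(e^{-tJ}\zeta)\,dt .
\]
Both $V_2-Q$ and the derivative of $Q$ along the linearized flow are then positive
definite. Also $(\partial_y^2+\partial_w^2)Q\geq1$, because
$(\partial_y^2+\partial_w^2)V=2$.

For (\ref{sde}), measure $\zeta$ from the steady wind of its drift, which is close
to $z_+$. On a small fixed ball $|\zeta|\leq a_1$,
\begin{equation}
\label{Q}
\cL Q\geq c|\zeta|^2+\eps^2/2,\qquad
\Gamma(Q)\leq C\eps^2|\zeta|^2,\qquad|Q|\leq C|\zeta|^2 .
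\end{equation}
By Lemma 1, the mean exit time from this ball is at most $C\Lambda$.

On the compact set $\{|\zeta|=a_1,\ Q\geq0\}$ of the limit system we have
$V-V(z_+)\geq ca_1^2+O(a_1^3)>0$. By (\ref{V}), a solution starting there cannot
converge to $z_+$ while $x$ stays positive. It therefore has one of the first two
fates in (\ref{fates}). By compactness, the same holds within a bounded time on a
neighbourhood of $\{|\zeta|=a_1,\ Q\geq-q_0\}$, for some $q_0>0$.

Choose the starting neighbourhood so small that $|Q|\leq q_0/2$ on it. Since $Q$
is a bounded submartingale, the exit has $Q\geq-q_0$ with probability at least
$c$. Convergence to the limit system then proves the claim for $\eps>0$. For
$\eps=0$, (\ref{Q}) shows that the solution either exits with $Q\geq-q_0/2$ or
has $\zeta\to0$. \hfill$\square$

\medskip
\textit{Onset of reversals}: We can now follow a solution from any state in the
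slab $\gamma x^2\leq M$.

\smallskip
\noindent\textbf{Lemma 4.} \textit{Start in this slab with $R=R_0$. For $\eps>0$,
a reversal occurs within a time $C(R_0+\Lambda)$, with probability at least $c$.
For $\eps=0$, the solution reverses or converges to a steady state.}

\smallskip
\noindent\textit{Proof.} In $\cB$, (\ref{balance}) gives $\cL R\leq-1/4$. The
solution therefore leaves $\cB$ after a mean time of at most $4R_0$, and it is
then in $\cK$ or $\cF$. For $\cK$ we use (\ref{fates}) and a finite cover. Within
a bounded time, the solution reverses, enters $\cF$, or enters a neighbourhood
from Lemma 3. This has probability at least $1/2$, and is certain if $\eps=0$.
Lemma 3 leads on to a reversal or to $\cF$, and Lemma 2 leads from $\cF$ to a
reversal within a time $C\Lambda$. There are at most four stages, and their
probabilities multiply by the strong Markov property. The threshold $\vartheta$
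is chosen below the finitely many amplitudes that arise in these steps.
\hfill$\square$

\smallskip
This proves Theorem 1(a). Indeed, by (\ref{means}) every solution visits the slab
at arbitrarily late times, if $M$ is large. Lemma 4 then gives the dichotomy. All
three steady states have an eigenvalue with positive real part. By the
centre-stable manifold theorem, the solutions converging to them form a null set.

\medskip
\textit{Reynolds number}: The upper bounds on $\Re_{rms}$ in both theorems follow
from (\ref{means}) and H\"older's inequality. For the remaining bounds with
$\eps>0$, the key estimate is
\begin{equation}
\label{meanR}
\av{R}\leq C\Lambda^{2/3}.
\end{equation}
It holds because each fall dissipates much energy, while the total dissipation is
limited by (\ref{means}).

Let $m\geq M$ and $T=C(\Lambda+\ln m)/\sqrt m$. Stationarity and Lemma 2 give
\[
2T\geq\mathbb{E}_\mu\int_0^TxD\,dt\geq c\,m\;\mu\bigl(\cF\cap\{m\leq R<2m\}\bigr).
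\]
Also, $\mu(\gamma x^2>4R,\ R\geq m)\leq Cm^{-3/2}$ by (\ref{means}). Hence the
states outside $\cB$ with $m\leq R<2m$ have probability at most
$C(\Lambda+\ln m)m^{-3/2}$. Summing over $m=2^jM\Lambda^{2/3}$, $j\geq0$, gives
$\av{R\,1_{\cB^c}}\leq C\Lambda^{2/3}$. On $\cB$ we have $R\leq-2w$, while
$\av{w}\geq-\eps^2$. Therefore
$\av{R\,1_{\cB}}\leq2\eps^2+2\av{R\,1_{\cB^c}}$, which proves (\ref{meanR}).

By (\ref{means}) and (\ref{meanR}),
$|\av{xD}-1|\leq C\delta\Lambda^{2/3}\leq C\delta^{1/3}$. Since
$0\leq xD-\gamma|x|^3\leq2sx^2$, the third estimate in (\ref{main}) follows.

Next let $\tilde E=x^2/2+w+\sqrt{1+R^2}\geq x^2/2$. From (\ref{balance}) one finds
$\cL\tilde E\leq4-xD$ and $\Gamma(\tilde E)\leq4$. The identity
$\av{\cL\tilde E^2}=0$ then gives
$\gamma\av{|x|^5}/2\leq4\av{\tilde E}+2\leq C\Lambda^{2/3}$. By H\"older's
inequality,
\[
\tfrac12\leq\av{xD}\leq2s\av{x^2}+\gamma\av{x^2}^{2/3}\av{|x|^5}^{1/3}.
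\]
Thus $\av{x^2}\geq c\Lambda^{-1/3}$, which is the lower bound on $\Re_{rms}$ in
(\ref{main}).

\medskip
\textit{Mean reversal frequency}: Let $\eps>0$. Each reversal requires $x$ to
travel a distance $2\vartheta$. Hence
$2\vartheta f\leq\av{|y|+|D|}\leq C\Lambda^{2/3}$. Conversely, by (\ref{means}) and
(\ref{meanR}), the set $\{\gamma x^2\leq M,\ R\leq C\Lambda^{2/3}\}$ has probability
at least $1/2$ for large $M$ and $C$. Lemma 4 gives
$\mathbb{E}_\mu\mathcal N(C\Lambda)\geq c$, so $f\geq c/\Lambda$. This completes
the proof of Theorem 2.

For $\eps=0$, the upper bound holds without a logarithm. The energy above the
hanging state, $E=x^2/2+w+R$, obeys
\begin{equation}
\label{E}
\dot E=(1+\cos\varphi)(1-\delta R)-xD\leq\min(2,E/R)-xD .
\end{equation}
This holds except at the isolated instants where $R=0$. Differentiate the bounded
function $\sqrt{1+R}\,\ln(1+E)$ along the solution, using $\dot R\leq1$ and
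$\ln(1+E)\leq\ln(1+2R)+x^2/2$. Averaging gives
\begin{equation}
\label{cost}
\left\langle\frac{\sqrt{1+R}\;xD}{1+E}\right\rangle\leq C\bigl(1+\av{x^2}\bigr)\leq C .
\end{equation}

We show that each reversal adds a fixed amount to the time integral in
(\ref{cost}). Between consecutive reversals, $|x|$ has a local maximum
$m\geq\vartheta$, say at $x=m$. There $y=D(m)$ and $\dot y\leq0$, so
$w\leq\delta h(m)$. Consequently $R+w\leq|y|+2\max(w,0)\leq Cm^2$, and
$E\leq Cm^2$. Let $\ell=1+R+m^2$ at that instant.

During the following time $\ell^{-1/2}$, (\ref{E}) keeps $E\leq Cm^2$, and $1+R$
changes by a bounded factor. The equation
$\ddot x=(w-\delta h)x-(D'+\delta)\dot x$ then gives
$|\ddot x|\leq C\ell m+C\sqrt\ell\,|\dot x|$. As $\dot x$ starts from zero,
$x\geq m/2$ for a time $c/\sqrt\ell$. This interval contributes at least
\[
c\,m\sqrt{(1+R)/\ell}\geq c\,m/\sqrt{1+m^2}\geq c
\]
to the integral. The intervals are disjoint, because $x$ keeps its sign on each.
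Hence $f\leq C$, which completes Theorem 1(b).

\medskip
\textit{Chaotic reversals}: It remains to prove Theorem 1(c). After a fall, the
wind performs many damped oscillations, and their final phase selects the
direction of the next fall. This mechanism is known from asymptotic return maps
for linear drag \cite{FM,SM}. We make it rigorous here by shooting along paths, in
the spirit of refs.\ \cite{HT,PZ}.

Work first in the limit system. Fix $0<x_0\leq1/2$ with $x_0D(x_0)\leq1/2$. For a
large $N$ define, in the coordinates $(x,\dot x,w)$,
\[
S^\pm=\{x=\pm x_0,\ \ 0\leq\pm\dot x\leq2\sqrt N,\ \ N\leq w\leq4N\}.
\]
A \textit{crossing} of $S^\pm$ is a path in it from $w=N$ to $w=4N$. The return
map follows a solution until $R=1$, and then until $|x|=x_0$. We show that every
crossing of either surface has two subpaths which are mapped to crossings of $S^+$
and $S^-$. Denote the initial value of $w$ by $w_0$.

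(i) \textit{Fall.} Initially $n=O(1/N)$ and $q\geq cN^{-3/2}$. By (\ref{q}),
$\dot q\geq\sqrt w\,q/2$. So the solution reaches $n=a^2$ with $q>0$ in a time
$O(N^{-1/2}\ln N)$. It then falls and reverses, as in Lemma 2. After a further
time $O(N^{-1/2})$, it lies in any prescribed neighbourhood of the hanging state
of (\ref{pendulum}), with $R=w_0+O(1)$. The vector $(x,y/\sqrt N)$ turns at a rate
$O(\sqrt N)$, so it has turned only by $O(\ln N)$.

(ii) \textit{Damping.} Put $v=-w$, $x=A\sin\psi$, and $y=A\sqrt v\cos\psi$. Then
$\dot v=-1+xy$ and
\[
\dot\psi=\sqrt v+\Bigl(\frac{\dot v}{2v}-h\Bigr)\sin\psi\cos\psi,\qquad
\frac{\dot A}{A}=-h\sin^2\psi-\frac{\dot v}{2v}\cos^2\psi .
\]
Fix a small $\eta_1>0$. As long as $A\leq\eta_1\sqrt v$ and $v\geq N/4$, we have
$\dot\psi=\sqrt v\,[1+O(\eta_1)]$ and
\[
\frac{d}{dt}\frac1A\geq\gamma|\sin\psi|^3-\eta_1-\frac{2}{NA}.
\]
Since $\dot\psi$ is of order $\sqrt N$, the integral of $|\sin\psi|^3$ over a time
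$t$ is at least $ct-C/\sqrt N$. For small $\eta_1$ and $0\leq t\leq N/2$ this gives
\[
1/A(t)\geq e^{-1}/A(0)+ct-C/\sqrt N .
\]
If the neighbourhood in (i) is small enough, this estimate and $|\dot R|\leq1$
preserve both conditions up to $t=N/2$. At that time $A\leq C/N$, so
$vx^2+y^2\leq C/N$.

Now $d(vx^2+y^2)/dt=(\dot v-2hv)x^2$. Hence the bound $vx^2+y^2\leq C/N$ persists,
with $\dot v=-1+O(1/N)$, as long as $v\geq1/2$. The solution thus reaches $R=1$
transversally, with $w<0$ and $x^2+y^2\leq C/N$. Integrating $\dot\psi$, and using
$\dot R=-1+O(\eta_1^2)$, shows that $(x,y)$ has turned in total by
\[
\tfrac23\,w_0^{3/2}\,[1+O(\eta_1)]+O(N).
\]
This angle depends continuously on the initial point, because $(x,y)$ never
vanishes. Along a crossing it varies by more than $2\pi$. Every crossing therefore
contains a point that arrives at $R=1$ with $x=0$, $y>0$, and another that arrives
with $x=0$, $y<0$.

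At these arrivals $|y|\geq e^{-CN}$. Indeed, (\ref{E}) gives $\dot E\geq-2hE$, and
(\ref{balance}) gives $\int h\,dt\leq C\int(1+xD)\,dt\leq CN$. So $E\geq e^{-CN}$,
while $E\leq|y|$ when $x=0$ and $w<0$.

(iii) \textit{Rise.} From then on, while $|x|\leq x_0$, the quantity
$u=w+x^2/2$ grows at a rate between $1/2$ and $1$. For large $N$, both $x$ and $y$
are still $O(N^{-1/2})$ when $u=1$. Afterwards $w>0$, and
$\ddot x=wx-D'\dot x$ shows that $|x|$ has no local maximum. So any arrival at
$|x|=x_0$ is transversal. Moreover, $d(\dot x^2)/dt\leq w\,d(x^2)/dt$, and $|x|$
changes from decreasing to increasing at most once. Hence $\dot x^2\leq2N$ as long
as $u\leq5N+1$.

Let $w_e$ be the value of $w$ at $|x|=x_0$, with $w_e=\infty$ if there is no
arrival. Then $\min(w_e,5N)$ is continuous on $S^\pm$, and the sign of the arrival
is locally constant where $w_e<5N$.

Consider the point with $x=0$ and $y=y_0>0$ found in (ii), and restart the clock
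at $R=1$. Initially $w=-1+t+o(1)$. Until $w=0$, we have $x\leq y_0t$, and so
$y\geq y_0[1-\int_0^1t(1-t)\,dt-o(1)]\geq y_0/2$. It follows that
$xy\geq cy_0^2\geq e^{-CN}$ when $w=0$. Subsequently $x$ and $y$ stay positive, and
\[
\frac{d}{dt}(xy)=y^2+wx^2-hxy\geq(2\sqrt w-h)\,xy ,
\]
with $h$ bounded. If $w_e\geq N$, this would give $xy\geq\exp(cN^{3/2}-CN)$ at
$u=N$, whereas $xy\leq C\sqrt N$. Thus $w_e<N$, and the arrival is at $+x_0$.
Likewise, the point with $y<0$ has $w_e<N$ and arrives at $-x_0$.

Between these two points, $\min(w_e,5N)$ must take the value $5N$, since otherwise
the sign could not change. Moving inwards from either point, we find a subpath on
which $w_e$ runs from $N$ to $4N$ with the corresponding sign. These are the two
required subpaths.

Now fix $N$. The points of $S^+\cup S^-$ that arrive at $R=1$ with $x=0$ form a
compact set. Apart from their winding property, we have used only transversal
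arrivals and strict inequalities, for compact sets of initial states and bounded
times. Each crossing meets this compact set in points of both signs, and the
signs and the inequality $w_e<N$ persist there under small perturbations. The
conclusion therefore holds for small $\delta$ and for $s$ near $\bar s$.

Iteration gives nested compact subpaths for any prescribed sequence of signs.
Their intersection contains a point with that itinerary. Each return takes a time
of at most $CN$ and contains a reversal. It also includes a time bounded below in
each of the regions $x\geq\vartheta/2$ and $x\leq-\vartheta/2$. Hence $f$ and the
variance of $x$ are bounded below, which proves Theorem 1(c).

\medskip
\textit{Comparison with earlier results}: For $\Nu\sim\Ra^{1/3}$, equation
(\ref{scales}) gives $\Re_*\sim\Ra^{4/9}\,\Pr^{-2/3}$. These exponents are close to
the fitted values $0.44$ and $-0.64$ of ref.\ \cite{FGL}. Any other dependence of
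Nu on Ra and Pr enters with the power $1/3$. Theorem 2 gives the law up to
constants at fixed $\eps$, and up to logarithms even if $\eps$ is an arbitrarily
high fixed power of $\delta$. For the third moment it also gives the prefactor:
$\av{|U|^3}^{1/3}L/\nu\simeq\gamma^{-1/3}\Re_*$ as $\delta\to0$ and
$\Re_*\to\infty$.

In units of $\tau$, the reversal frequency is of order $(\sigma r)^{1/3}$, whereas
the periodic orbit for linear drag has a frequency proportional to $r^{1/2}$
\cite{ORWL,MH}. Turbulent drag thus changes the exponent itself. Since
$\Nu\leq C(\Ra\,\Pr)^{1/2}$ in our regime, $\Re_*$ grows at most as $\Ra^{1/2}$ at
fixed Pr. The measured exponent $0.71$ quoted in ref.\ \cite{FGL} therefore cannot
be an asymptotic law of the model, with or without weak noise. Retaining higher
harmonics of the plume temperature does not help either, because they do not act
back on $U$.

Our results are statements about the model, and they are asymptotic. The constants
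are not explicit, so we do not claim that the parameter window of ref.\ \cite{FGL}
lies within $\delta\leq\delta_0$. We have not shown that the chaotic solutions form
an attractor. Without noise, we have no lower bound on the reversal rate of a
typical solution. Such a bound would require control of close returns to rest and
to uniform circulation, and these returns are also the source of the logarithms in
(\ref{main}).

\end{document}
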